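\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Hardy Space Bounds for Square Functions]{A Characterization of Hardy Space Bounds for Littlewood-Paley-Stein Square Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the non-convolution square functions that map $H^p$ into $L^p$, or into weak $L^p$, when $0<p<1$. The kernels are only assumed to satisfy a size bound, with an optimal rate of decay. The characterization consists of one $L^p$ Carleson condition and an off-diagonal condition of H\"ormander type. We show that it is false for $p=1$. For all $0<p\leq1$ we also find the exact decay and smoothness for which the $L^p$ Carleson condition alone characterizes boundedness into $L^p$. This solves a problem of Hart and Lu.
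\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to decide when a Littlewood-Paley-Stein square function is bounded from the Hardy space $H^p=H^p(\R^n)$ into $L^p$ for $0<p\leq1$. The main point is that for $p<1$ this can be done without any smoothness hypothesis on the kernels.

Let $\Phi:[0,\infty)\to(0,\infty)$ be non-increasing with $\int_{\R^n}\Phi(|x|)dx<\infty$, and put $\Phi_k(x)=2^{kn}\Phi(2^k|x|)$. For measurable kernels $\lambda_k$, $k\in\Z$, set
\[
\Lambda_kf(x)=\int_{\R^n}\lambda_k(x,y)f(y)dy,\qquad S_\Lambda f=\Big(\sum_{k\in\Z}|\Lambda_kf|^2\Big)^{1/2}.
\]
We write $\{\Lambda_k\}\in LPSO(\Phi)$ if there is a constant $A$ such that
\begin{equation}\label{size}
|\lambda_k(x,y)|\leq A\,\Phi_k(x-y).
\end{equation}
For kernels with power decay that are H\"older continuous in $y$, the $L^2$ theory is classical: $S_\Lambda$ is bounded exactly when $\sum_k|\Lambda_k1(x)|^2dx\,\delta_{t=2^{-k}}$ is a Carleson measure. See Christ and Journ\'e \cite{CJ} and Semmes \cite{Se}.

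Hart and Lu \cite{HL} studied small indices $p$. Let $N>n$ and $s=L+\delta$, where $L\geq0$ is an integer and $0<\delta\leq1$. Their class $LPSO(N,s)$ is defined, with $\Phi(r)=(1+r)^{-N}$, by
\begin{align*}
|\partial_y^\alpha\lambda_k(x,y)|&\lesssim2^{k|\alpha|}\Phi_k(x-y),&&|\alpha|\leq L,\\
|\partial_y^\alpha\lambda_k(x,y)-\partial_y^\alpha\lambda_k(x,y')|&\lesssim2^{ks}|y-y'|^\delta\big(\Phi_k(x-y)+\Phi_k(x-y')\big),&&|\alpha|=L.
\end{align*}
They proved \cite[Theorem 1.1]{HL} that $S_\Lambda$ maps $H^p$ into $L^p$ for $\frac n{n+s}<p\leq1$, provided that $N=n+2s$ and that
\[
d\mu_\alpha=\sum_{k\in\Z}\Big|2^{k|\alpha|}\int\lambda_k(x,y)(x-y)^\alpha dy\Big|^2dx\,\delta_{t=2^{-k}}
\]
is a Carleson measure for every $|\alpha|\leq L$. They expected these Carleson conditions to be necessary, and left open the problem of finding a necessary and sufficient condition.

Weighted estimates for smooth kernels were later obtained by Hart and Oliveira \cite{HO}. Hardy space bounds for conical square functions with H\"older kernels, for $p$ near $1$, are proved in \cite{HMMM}. Dini type hypotheses appear in the weak $(1,1)$ estimates of \cite{ZK,HSY}, and in the recent $T1$ theorem of Li \cite{Li} for singular integrals. Closest to our formulation is the work of Martikainen and Mourgoglou \cite{MM}. They proved a $T1$ theorem on $L^p$, $1<p\leq2$, for kernels that are H\"older continuous in $y$, using the condition $\cC_p<\infty$ defined below. Carleson conditions of this kind also occur in \cite{HMP}.

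Throughout, $X$ denotes either $L^p$ with $0<p\leq1$, or $L^{p,\infty}$ with $0<p<1$. Boundedness from $H^p$ into $X$ means that the estimate holds on the dense subspace $H^p\cap L^2$. Put $\sigma=n(1/p-1)$ and fix any integer $d\geq\lfloor\sigma\rfloor$. A \emph{$p$-atom on a ball $B$} is a function $a$ supported in $B$ with $|a|\leq|B|^{-1/p}$ and $\int a(y)y^\alpha dy=0$ for $|\alpha|\leq d$. We always take the radius of $B$ to be a power of $2$. Define
\begin{align*}
\cC_X&=\sup_{Q\text{ dyadic}}|Q|^{-1/p}\Big\|\one_Q\Big(\sum_{2^{-k}\leq\ell(Q)}|\Lambda_k1|^2\Big)^{1/2}\Big\|_X,\\
\cH_X&=\sup\big\{\|\one_{\R^n\setminus2B}\,S_\Lambda a\|_X:\ a\text{ is a $p$-atom on a ball }B\big\}.
\end{align*}
When $X=L^p$ we write $\cC_p$ and $\cH_p$, and we use the notation $\cC_p$ also for $p>1$. The quantity $\cC_p$ increases with $p$, and $\cC_2<\infty$ says that $\mu_0$ is a Carleson measure. The quantity $\cH_X$ involves only points $x$ separated from the support of the atom. For $p=1$ its finiteness follows from H\"ormander's integral condition for the $\ell^2$-valued kernel $\{\lambda_k\}$; compare \cite{Su}. Our main result is the following.

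\begin{theorem}\label{t:main}
Let $0<p<1$, and let $X=L^p$ or $X=L^{p,\infty}$. Suppose that $\{\Lambda_k\}\in LPSO(\Phi)$, where
\begin{equation}\label{log}
\int_{\R^n}\Phi(|x|)\sqrt{\log(2+|x|)}\,dx<\infty.
\end{equation}
Then $S_\Lambda$ is bounded from $H^p$ into $X$ if and only if $\cC_X$ and $\cH_X$ are finite. Moreover,
\[
A+\|S_\Lambda\|_{H^p\to X}\approx A+\cC_X+\cH_X .
\]
\end{theorem}

No regularity in either variable is assumed, nor is $L^2$ boundedness, and the decay \eqref{log} does not depend on $p$. The proof rests on the observation that for $p<1$ the condition $\cH_X<\infty$ forces the almost orthogonality that is usually obtained from smoothness. The same observation gives a criterion in which $\cH_p$ is replaced by bounds for the individual operators $\Lambda_k$.

\begin{corollary}\label{c:single}
Let $\{\Lambda_k\}\in LPSO(\Phi)$ with $\Phi(r)=(1+r)^{-N}$ for some $N>n$. Suppose that $\sup_k\|\Lambda_k\|_{H^q\to L^{q,\infty}}<\infty$ for some $0<q<1$. Then, for $q<p\leq1$, $S_\Lambda$ is bounded from $H^p$ into $L^p$ if and only if $\cC_p<\infty$.
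\end{corollary}

Next we determine how much decay and smoothness make the condition on $\cH_X$ redundant. Let $m\geq1$ be an integer. Let $\omega:(0,\infty)\to(0,1]$ be non-decreasing, with $\omega(t)=1$ for $t\geq1$ and $\omega(t)/t^m$ non-increasing. We write $\{\Lambda_k\}\in LPSO(\Phi,\omega)$ if the kernels satisfy \eqref{size}, are continuous in $y$, and
\[
|\Delta_h^m\lambda_k(x,y)|\leq A\,\omega(2^k|h|)\,\Phi_k(x-y)\qquad\text{for }0<|h|\leq2^{-k}.
\]
Here $\Delta_h^m$ is the $m$-th forward difference in $y$. For $i,j,R\in\Z$ put
\[
\rho_i=2^{in}\Phi(2^i),\qquad\omega_j=\omega(2^{-j}),\qquad\tau_R=\Big(\sum_{i\in\Z}\rho_i^2\,\omega_{R-i}^2\Big)^{1/2}.
\]
We call $(\Phi,\omega)$ \emph{admissible for $X$} when the corresponding line below holds:
\begin{align*}
&X=L^p,\ p<1:&&\int_{\R^n}\Phi(|x|)^pdx+\int_0^1\frac{\omega(t)^p}{t^{n(1-p)}}\frac{dt}t<\infty;\\
&X=L^1:&&\sum_{R\geq0}\Big(\sum_{i\geq R}\rho_i^2\Big)^{1/2}+\int_0^1\omega(t)\frac{dt}t<\infty;\\
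&X=L^{p,\infty},\ p<1:&&\sup_{R\geq0}2^{R\sigma}\tau_R<\infty.
\end{align*}

\begin{theorem}\label{t:classes}
If $(\Phi,\omega)$ is admissible for $X$ and $\{\Lambda_k\}\in LPSO(\Phi,\omega)$, then $S_\Lambda$ is bounded from $H^p$ into $X$ if and only if $\cC_X<\infty$.

If $(\Phi,\omega)$ is not admissible for $X$, then there is $\{\Lambda_k\}\in LPSO(\Phi,\omega)$, annihilating all polynomials up to any prescribed degree, such that $S_\Lambda$ is bounded on $L^2$ but not from $H^p$ into $X$.
\end{theorem}

For the classes of Hart and Lu this gives a complete answer to their problem.

\begin{corollary}\label{c:power}
Let $N>n$, $s>0$, $p_0=n/\min(N,n+s)$, and $\{\Lambda_k\}\in LPSO(N,s)$.
\begin{enumerate}
\item For $p_0<p\leq1$, $S_\Lambda$ is bounded from $H^p$ into $L^p$ if and only if $\cC_p<\infty$.
\item If $N\neq n+s$, then $S_\Lambda$ is bounded from $H^{p_0}$ into $L^{p_0,\infty}$ if and only if $\cC_{L^{p_0,\infty}}<\infty$.
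\end{enumerate}
The strong estimate can fail for every $p\leq p_0$. The weak estimate can fail for every $p<p_0$, and for $p=p_0$ when $N=n+s$. These failures occur even when $\mu_\alpha=0$ for all $|\alpha|\leq L$.
\end{corollary}

Thus the range of \cite{HL} is already reached with $N=n+s$, and the measures $\mu_\alpha$ with $\alpha\neq0$ play no role. They need not be Carleson measures when $S_\Lambda$ is bounded, as one sees by convolving with a Schwartz function that has integral zero and a non-zero first moment. The last theorem shows that the Carleson condition on $\mu_0$ is not necessary either, and that both restrictions in Theorem \ref{t:main} are needed.

\begin{theorem}\label{t:sharp}\
\begin{enumerate}
\item[(a)] There is a family belonging to every class $LPSO(N,s)$ such that $S_\Lambda$ maps $H^p$ into $L^p$ for all $0<p\leq1$, but $\mu_0$ is not a Carleson measure.
\item[(b)] Let $0<p<1$, and suppose that \eqref{log} fails. There is $\{\Lambda_k\}\in LPSO(\Phi)$ with $\Lambda_k1=0$ and $\cH_p<\infty$ such that $S_\Lambda$ is not bounded from $H^p$ into $L^{p,\infty}$.
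\item[(c)] There is a family with $\Lambda_k1=0$, $\cH_1<\infty$, and
\[
|\partial_x^\alpha\lambda_k(x,y)|\leq C_\alpha2^{k(n+|\alpha|)}\one_{\{|x-y|\leq C2^{-k}\}}\quad\text{for all }\alpha,
\]
such that $S_\Lambda$ is not bounded from $H^1$ into $L^{1,\infty}$.
\end{enumerate}
\end{theorem}

Part (a) is the Hardy space form of a phenomenon found by Martikainen, Mourgoglou and Orponen \cite{MMO}: without regularity in $x$, an $L^q$ bound with $q<2$ does not imply an $L^2$ bound. With H\"older regularity in $x$, the condition $\cC_X<\infty$ is equivalent to the Carleson condition on $\mu_0$; see Proposition \ref{p:JN}. Part (c) shows that Theorem \ref{t:main} is false at $p=1$. We do not offer a substitute there for kernels that satisfy only \eqref{size}.

Section 2 collects notation and known facts. Theorem \ref{t:main} and Corollary \ref{c:single} are proved in Section 3, and Theorem \ref{t:classes} and Corollary \ref{c:power} in Section 4. The examples for Theorem \ref{t:sharp} are constructed in Section 5.

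\section{Preliminaries}

Implicit constants may depend on $n$, the exponents, $d$, $m$, $\Phi$, $\omega$ and fixed auxiliary functions. We use $\widehat g(\xi)=\int g(x)e^{-\ii x\cdot\xi}dx$, and for a convolution kernel $g$ we write $g_k(x)=2^{kn}g(2^kx)$. By \eqref{size},
\[
\|\Lambda_k\|_{L^q\to L^q}\lesssim A\quad(1\leq q\leq\infty),\qquad\|\Lambda_kf\|_\infty\lesssim A2^{kn}\|f\|_1,
\]
and each $\Lambda_k$ maps $L^2$ into $L^\infty$. Conjugating a family by a translation, or by a dyadic dilation together with the corresponding shift of $k$, preserves the kernel constants, $\cH_X$, and all the operator norms considered here. Dyadic dilations also preserve $\cC_X$.

We use three inequalities for $X$:
\begin{gather}
\|\one_EF\|_X\leq|E|^{1/p-1/2}\|F\|_2,\label{holder}\\
\int|F|^r\lesssim\|F\|_\infty^{r-p}\|F\|_{X}^p\qquad(r>p),\label{interp}\\
\Big\|\sum_j|F_j|\Big\|_X^p\lesssim\sum_j\|F_j\|_X^p.\label{pnorm}
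\end{gather}
The first is H\"older's inequality, and the second follows by integrating the distribution function. The third is elementary for $L^p$, and is the lemma of Stein, Taibleson and Weiss \cite{STW} for $L^{p,\infty}$, $p<1$.

A function supported in a ball $B$, with vanishing moments up to order $d$, satisfies $\|f\|_{H^p}\lesssim|B|^{1/p-1/2}\|f\|_2$. Conversely, every $f\in H^p\cap L^2$ is a sum $\sum c_ja_j$ of multiples of $p$-atoms with $\sum|c_j|^p\lesssim\|f\|_{H^p}^p$; see \cite[Chapter III]{St}. The series converges in $L^2$, since in that construction $\sum|c_ja_j|$ is dominated by a multiple of the grand maximal function of $f$. Hence $S_\Lambda f\leq\sum|c_j|S_\Lambda a_j$, and \eqref{pnorm} gives
\begin{equation}\label{atoms}
\|S_\Lambda\|_{H^p\to X}\approx\sup\{\|S_\Lambda a\|_X:\ a\text{ is a $p$-atom}\}.
\end{equation}

We need a Calder\'on reproducing formula in which one factor has compact support. Fix $\varphi\in\mathscr S$ with $\widehat\varphi=1$ on $\{|\xi|\leq1\}$ and $\widehat\varphi=0$ on $\{|\xi|\geq2\}$. Fix a non-zero $\eta\geq0$ in $C_0^\infty(B(0,1/4))$, and define $\psi$ and $\widetilde\psi$ by
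\[
\widehat\psi(\xi)=|\xi|^{2d+2}\widehat\eta(\xi),\qquad\widehat{\widetilde\psi}(\xi)=\frac{\widehat\varphi(\xi/2)-\widehat\varphi(\xi)}{\widehat\psi(\xi)}.
\]
Then $\psi\in C_0^\infty(B(0,1))$ is real and has vanishing moments up to order $d$. Since $\widehat\eta\neq0$ on $\{|\xi|\leq4\}$, the second formula defines a smooth function supported in $\{1\leq|\xi|\leq4\}$. Let $P_k$, $Q_k$, $\widetilde Q_k$ be convolution with $\varphi_k$, $\psi_k$, $\widetilde\psi_k$. For $f\in L^2$,
\begin{equation}\label{calderon}
f=P_kf+\sum_{j\geq0}Q_{k+j}\widetilde Q_{k+j}f\ \text{ in }L^2,\qquad\sum_{k\in\Z}\|\widetilde Q_kf\|_2^2\lesssim\|f\|_2^2.
\end{equation}

Finally, we recall Whitney's inequality; see \cite{DL}. If $g$ is continuous on a closed ball $B$, then
\begin{equation}\label{whitney}
\inf_{\deg P<m}\sup_B|g-P|\leq C_{n,m}\sup\{|\Delta_h^mg(y)|:\ y,\,y+mh\in B\},
\end{equation}
where the infimum is over polynomials.

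\section{Hardy Space Estimates Without Kernel Smoothness}

Following the device of Coifman and Meyer used in \cite{CJ,HL}, we subtract a paraproduct and set
\[
S_\Lambda^0f=\Big(\sum_{k\in\Z}|\Lambda_kf-\Lambda_k1\cdot P_kf|^2\Big)^{1/2}.
\]
We begin with a reduced form of Theorem \ref{t:main}, in which $S_\Lambda^0$ is assumed to be bounded on $L^2$. This form also holds for $X=L^1$.

\begin{lemma}\label{l:reduced}
Let $\{\Lambda_k\}\in LPSO(\Phi)$, and suppose that $A'=A+\|S_\Lambda^0\|_{L^2\to L^2}$ is finite. Then
\[
A'+\|S_\Lambda\|_{H^p\to X}\approx A'+\cC_X+\cH_X.
\]
\end{lemma}

\begin{proof}
Let $a$ be a $p$-atom on a ball $B$ of radius $r$. We have $|P_ka|\lesssim|B|^{-1/p}\min(1,(2^kr)^n)$ and $|\Lambda_k1|\lesssim A$. Therefore
\[
S_\Lambda a\lesssim S_\Lambda^0a+|B|^{-1/p}\Big(A+\Big(\sum_{2^{-k}\leq r}|\Lambda_k1|^2\Big)^{1/2}\Big).
\]
The ball $2B$ is covered by $5^n$ dyadic cubes of side $r$. Applying \eqref{holder} to the first term, we get $\|\one_{2B}S_\Lambda a\|_X\lesssim A'+\cC_X$. By \eqref{atoms}, $\|S_\Lambda\|_{H^p\to X}\lesssim A'+\cC_X+\cH_X$.

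In the other direction, \eqref{atoms} gives $\cH_X\lesssim\|S_\Lambda\|_{H^p\to X}$. Let $Q$ be a dyadic cube. By translating and dilating one fixed function, choose $f$ supported in $5Q$, with $|f|\lesssim1$, $f=1$ on $3Q$, and vanishing moments up to order $d$. Then $\|f\|_{H^p}\lesssim|Q|^{1/p}$ and $\|f\|_2\lesssim|Q|^{1/2}$. The decay of $\varphi$ gives $|1-P_kf|\lesssim(2^k\ell(Q))^{-1}$ on $Q$. Hence
\[
\Big(\sum_{2^{-k}\leq\ell(Q)}|\Lambda_k1|^2\Big)^{1/2}\lesssim A+S_\Lambda^0f+S_\Lambda f\qquad\text{on }Q.
\]
Another application of \eqref{holder} yields $\cC_X\lesssim A'+\|S_\Lambda\|_{H^p\to X}$.
\end{proof}

The next lemma shows that the low frequency part of $S_\Lambda^0$ is controlled by the size of the kernels alone.

\begin{lemma}\label{l:L2}
If $\{\Lambda_k\}\in LPSO(\Phi)$ and \eqref{log} holds, then
\[
\|S_\Lambda^0\|_{L^2\to L^2}\lesssim A+\sum_{j\geq0}\sup_{k\in\Z}\|\Lambda_kQ_{k+j}\|_{L^2\to L^2}.
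\]
\end{lemma}

\begin{proof}
By \eqref{calderon},
\[
\Lambda_kf-\Lambda_k1\cdot P_kf=\sum_{j\geq0}\Lambda_kQ_{k+j}\widetilde Q_{k+j}f+E_kf,
\]
where $E_kf(x)=\int\lambda_k(x,y)(P_kf(y)-P_kf(x))dy$. The $j$-th term of the series has $\ell^2(L^2)$ norm at most $C\sup_k\|\Lambda_kQ_{k+j}\|_{L^2\to L^2}\|f\|_2$. For the remaining term,
\[
|E_kf(x)|\leq A\int\Phi(|u|)\,|P_kf(x+2^{-k}u)-P_kf(x)|\,du.
\]
For every $\xi\neq0$,
\[
\sum_k|\widehat\varphi(2^{-k}\xi)|^2|e^{\ii2^{-k}u\cdot\xi}-1|^2\lesssim\sum_{k:\,2^{-k}|\xi|\leq2}\min(1,2^{-k}|\xi||u|)^2\lesssim\log(2+|u|).
\]
Minkowski's inequality, Plancherel's theorem and \eqref{log} now give $\sum_k\|E_kf\|_2^2\lesssim A^2\|f\|_2^2$.
\end{proof}

The high frequency part is where $p<1$ is used.

\begin{lemma}\label{l:gain}
Let $0<q<1$ and $\{\Lambda_k\}\in LPSO(\Phi)$. Suppose that
\[
\|\one_{\R^n\setminus2B}\Lambda_ka\|_{L^{q,\infty}}\leq H
\]
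for every $k$ and every $q$-atom $a$ on a ball $B$. Then, for $k\in\Z$ and $j\geq0$,
\[
\|\Lambda_kQ_{k+j}\|_{L^2\to L^2}\lesssim(A+H)\,2^{-jn(1-q)/2}.
\]
\end{lemma}

\begin{proof}
The kernel of $\Lambda_kQ_{k+j}$ is $K(x,y)=\Lambda_k(\psi_{k+j}(\cdot-y))(x)$. By \eqref{size},
\[
|K(x,y)|\lesssim A2^{kn},\qquad\int|K(x,y)|dy\lesssim A.
\]
Fix $y$, and put $r=2^{-k-j}$ and $B=B(y,r)$. The function $\psi_{k+j}(\cdot-y)$ is $Cr^{n/q-n}$ times a $q$-atom on $B$. Use the pointwise bound on $2B$, and use \eqref{interp} with exponents $q<1$ on its complement. This gives
\[
\int|K(x,y)|dx\lesssim A2^{kn}r^n+(A2^{kn})^{1-q}(Hr^{n/q-n})^q\lesssim(A+H)2^{-jn(1-q)}.
\]
Schur's test completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{atoms}, $\cH_X\lesssim\|S_\Lambda\|_{H^p\to X}$. So if $\cH_X=\infty$, both sides of the asserted equivalence are infinite. Otherwise Lemma \ref{l:gain} applies with $q=p$ and $H=\cH_X$, and Lemma \ref{l:L2} gives
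\[
\|S_\Lambda^0\|_{L^2\to L^2}\lesssim A+\cH_X\lesssim A+\|S_\Lambda\|_{H^p\to X}.
\]
The theorem now follows from Lemma \ref{l:reduced}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:single}]
Take $d\geq n(1/q-1)$. Lemmas \ref{l:L2} and \ref{l:gain} show that $S_\Lambda^0$ is bounded on $L^2$. By Lemma \ref{l:reduced}, it remains to prove $\cH_p<\infty$. By invariance it is enough to consider a $p$-atom $a$ on $B(0,1)$, and this is a fixed multiple of a $q$-atom. For $|x|\geq2$ we have $|\Lambda_ka(x)|\lesssim2^{kn}(1+2^k)^{-N}$. Hence, by \eqref{interp},
\[
\int_{|x|\geq2}(S_\Lambda a)^p\leq\sum_k\int_{|x|\geq2}|\Lambda_ka|^p\lesssim\sum_k\big(2^{kn}(1+2^k)^{-N}\big)^{p-q}<\infty.\qedhere
\]
\end{proof}

We close this section by comparing $\cC_X$ with the usual Carleson condition. The proof is the standard John-Nirenberg stopping time argument.

\begin{proposition}\label{p:JN}
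Let $\{\Lambda_k\}\in LPSO(\Phi)$, and suppose that $|\Lambda_k1(x)-\Lambda_k1(x')|\lesssim(2^k|x-x'|)^\epsilon$ for some $\epsilon>0$. Then $\cC_X<\infty$ if and only if $\mu_0$ is a Carleson measure.
\end{proposition}

\begin{proof}
By \eqref{holder}, $\cC_X\leq\cC_2$. For the converse it suffices to bound $\cC_2$ uniformly over finite subfamilies, so we may assume $\cC_2<\infty$. For a dyadic cube $Q$ put $V_Q=\sum_{2^{-k}\leq\ell(Q)}|\Lambda_k1|^2$. If $Q'\subset Q$ is dyadic, the hypothesis shows that the oscillation of $V_Q-V_{Q'}$ on $Q'$ is at most a constant. Choose $t>0$, depending only on $\cC_X$ and $p$, so that $|\{x\in Q:V_Q(x)>t\}|\leq|Q|/2$ for all $Q$.

Consider the maximal dyadic cubes $Q'\subset Q$ with $\inf_{Q'}(V_Q-V_{Q'})>t$. Their total measure is at most $|Q|/2$. By maximality and the oscillation bound, $V_Q-V_{Q'}\leq t+C$ on each of them, and $V_Q\leq t+C$ on the rest of $Q$. Integrating gives $\cC_2^2\leq t+C+\cC_2^2/2$.
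\end{proof}

\section{An Application to Smooth Kernels}

Define $G(x)=2^{-Rn}\tau_R$ when $2^R\leq|x|<2^{R+1}$ and $R\geq0$, and $G(x)=0$ when $|x|<1$. We will see that $G$ is, up to dilation, the largest possible tail of $S_\Lambda a$ for an atom on the unit ball.

\begin{lemma}\label{l:G}
The pair $(\Phi,\omega)$ is admissible for $X$ if and only if $G\in X$. In that case $\sum_{j\geq0}\omega_j<\infty$ and \eqref{log} holds.
\end{lemma}

\begin{proof}
We have $G\in L^p$ exactly when $(2^{R\sigma}\tau_R)_{R\geq0}\in\ell^p$, and $G\in L^{p,\infty}$ exactly when this sequence is bounded. This proves the equivalence for $X=L^{p,\infty}$. Put $t_R=(\sum_{i\geq R}\rho_i^2)^{1/2}$. Since $\omega_j=1$ for $j\leq0$,
\begin{equation}\label{tau}
\max(t_R,\rho_0\omega_R)\leq\tau_R\leq t_R+\sum_{i<R}\rho_i\omega_{R-i}.
\end{equation}
As $\sum_{i\in\Z}\rho_i<\infty$, summing over $R\geq0$ proves the equivalence for $X=L^1$.

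Let $X=L^p$ with $p<1$. By monotonicity, admissibility means that the series $\sum_i(2^{i\sigma}\rho_i)^p$ and $\sum_j(2^{j\sigma}\omega_j)^p$ converge. They may be taken over all of $\Z$, because $\sigma>0$. Their convergence is necessary for $G\in L^p$ by the lower bound in \eqref{tau}. It is sufficient because
\[
(2^{R\sigma}\tau_R)^p\leq\sum_{i+j=R}(2^{i\sigma}\rho_i)^p(2^{j\sigma}\omega_j)^p.
\]

In all cases $G\in X$ implies $\sum_{R\geq0}\tau_R<\infty$, and hence $\sum_{R\geq0}(\omega_R+t_R)<\infty$. By the Cauchy-Schwarz inequality and the monotonicity of $t_R$,
\[
\sum_{i\geq1}\sqrt i\,\rho_i=\sum_{\nu\geq0}\ \sum_{2^\nu\leq i<2^{\nu+1}}\sqrt i\,\rho_i\lesssim\sum_{\nu\geq0}2^\nu t_{2^\nu}\lesssim\sum_{R\geq0}t_R<\infty.
\]
This is equivalent to \eqref{log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classes}]
The statement does not involve $d$, so we take $d\geq m-1$ and at least as large as the prescribed degree.

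Suppose that $(\Phi,\omega)$ is admissible. If $a$ is supported in a ball $B$ of radius $r$ and has vanishing moments up to order $d$, then
\begin{equation}\label{pointwise}
|\Lambda_ka(x)|\lesssim A\|a\|_1\,\omega(2^kr)\sup_{y\in B}\Phi_k(x-y).
\end{equation}
When $2r\leq2^{-k}$, this follows by subtracting a polynomial from $\lambda_k(x,\cdot)$ and using \eqref{whitney} and $\omega(2t)\leq2^m\omega(t)$. When $2r>2^{-k}$ it follows from \eqref{size}, since then $\omega(2^kr)\geq2^{-m}$.

Apply \eqref{pointwise} to $\psi_{k+j}(\cdot-y)$ with $j\geq0$. The kernel of $\Lambda_kQ_{k+j}$ is then bounded by $CA\omega_j2^{kn}\Phi((2^k|x-y|-1)_+)$, so $\|\Lambda_kQ_{k+j}\|_{L^2\to L^2}\lesssim A\omega_j$. By Lemmas \ref{l:G} and \ref{l:L2}, $S_\Lambda^0$ is bounded on $L^2$.

Now let $a$ be a $p$-atom on $B(0,1)$, and let $2^R\leq|x|<2^{R+1}$ with $R\geq1$. By \eqref{pointwise},
\[
|\Lambda_ka(x)|\lesssim A2^{kn}\Phi(2^{k+R-1})\omega(2^k)=A2^{-(R-1)n}\rho_{k+R-1}\,\omega_{-k}.
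\]
Thus $S_\Lambda a(x)\lesssim A\,G(x/2)$ for $|x|\geq2$. By invariance and Lemma \ref{l:G}, $\cH_X<\infty$. Lemma \ref{l:reduced} proves the first assertion.

For the second assertion, set $\lambda_k(x,y)=0$ for $|x|<1$, and
\begin{equation}\label{rankone}
\lambda_k(x,y)=2^{kn}\Phi(2^{k+R+3})\,\omega(2^k)\,\psi(y)\quad\text{for }2^R\leq|x|<2^{R+1},\ R\geq0.
\end{equation}
Let $|h|\leq2^{-k}$. If $\lambda_k(x,y)$ or $\Delta_h^m\lambda_k(x,y)$ is non-zero, then $|y|\leq1+m2^{-k}$. In that case $2^k|x-y|\leq\max(2^{k+R+3},2m)$, and so
\[
\Phi(2^{k+R+3})\leq\frac{\Phi(0)}{\Phi(2m)}\,\Phi(2^k|x-y|).
\]
Also $|\Delta_h^m\psi|\lesssim\min(1,|h|^m)$ and $\omega(2^k)\min(1,|h|^m)\leq\omega(2^k|h|)$. Hence $\{\Lambda_k\}\in LPSO(\Phi,\omega)$. Each $\Lambda_k$ annihilates the polynomials of degree at most $d$, and
\[
S_\Lambda f(x)=\Big|\int f\psi\Big|\,G(8x)\,\one_{\{|x|\geq1\}}.
\]
The sequence $\tau_R$ is bounded, so $G\in L^2\cap L^\infty$, and $S_\Lambda$ is bounded on $L^2$. If $(\Phi,\omega)$ is not admissible, then $S_\Lambda\psi\notin X$ by Lemma \ref{l:G}, although $\psi\in H^p\cap L^2$.
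\end{proof}

\begin{proof}[Proof of Corollary \ref{c:power}]
Take $\Phi(r)=(1+r)^{-N}$, $m=L+1$ and $\omega(t)=\min(1,t^s)$. The identity
\[
\Delta_h^{L+1}g(y)=\int_{[0,1]^L}\Delta_h\big[(h\cdot\nabla)^Lg\big]\big(y+(t_1+\dots+t_L)h\big)\,dt
\]
shows that $LPSO(N,s)\subset LPSO(\Phi,\omega)$. Put $\kappa=\min(N-n,s)$. For $R\geq0$,
\[
\tau_R^2\approx\sum_{i=0}^R2^{-2i(N-n)-2(R-i)s}\approx
\begin{cases}2^{-2R\kappa},&N\neq n+s,\\ (R+1)2^{-2R\kappa},&N=n+s.\end{cases}
\]
Since $\sigma=\kappa$ exactly when $p=p_0$, we have $G\in L^p$ if and only if $p>p_0$. Likewise, $G\in L^{p,\infty}$ if and only if $p>p_0$, or $p=p_0$ and $N\neq n+s$. This proves (1) and (2).

For the remaining assertions, note that the kernels \eqref{rankone} belong to $LPSO(N,s)$ itself. Indeed, $\psi\in C_0^\infty(B(0,1))$, $\omega(2^k)\leq2^{k\beta}$ for $0\leq\beta\leq s$, and $2^{kn}\Phi(2^{k+R+3})\leq\Phi_k(x-y)$ for $|y|\leq1$.
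\end{proof}

\section{Proof of Theorem \ref{t:sharp}}

In each part it suffices to construct \emph{finite} families for which the quantities that should be finite are uniformly bounded, while the quantity that should be infinite is arbitrarily large. To see this, choose the $\nu$-th family so that the latter quantity exceeds $4^\nu$, and multiply it by $2^{-\nu}$. Use dyadic dilations to make the index sets of these families disjoint, and take their union. The kernel constants stay bounded. For $p\leq1$ the quantities $\cC_p^p$ and $\cH_p^p$ are subadditive under such unions. On the other hand, $\cC_2$ and the operator norms of $S_\Lambda$ can only increase when operators are added.

\begin{proof}[Proof of part (a)]
Let $J\geq1$, and let $E$ be a $2^{-J}\Z^n$-periodic set of density $J^{-1/2}$. Put $\Lambda_kf=\one_EP_kf$ for $0\leq k<J$. These families lie in every class $LPSO(N,s)$, uniformly in $J$. Only dyadic cubes with $\ell(Q)>2^{-J}$ contribute to $\cC_q$, and for them $|E\cap Q|=J^{-1/2}|Q|$. Hence $\cC_1=1$ and $\cC_2=J^{1/4}$. The union described above has $\cC_1<\infty$ and $\cC_2=\infty$. Since $\cC_p\leq\cC_1$ for $p\leq1$, Corollary \ref{c:power} finishes the proof.
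\end{proof}

The other two examples use lacunary series. Fix $\zeta\geq0$ in $C_0^\infty$, supported in $\{1\leq|x|\leq C_0\}$, with $\widehat\zeta(0)=1$ and $\widehat\zeta=0$ on $\Z^n\setminus\{0\}$. A suitable translate of a mollification of $(2\pi)^{-n}\one_{[0,2\pi]^n}$ will do. Put $T_lf=\zeta_{2l}*f$. If $g$ is a trigonometric polynomial with frequencies in $4^l\Z^n$, then $T_lg$ is constant and equal to the mean of $g$.

For integers $j,l\geq0$ let
\[
c_j(y)=\cos(4^jy_1),\qquad F_l=\sum_{0\leq j<l}c_j,
\]
so that $|\nabla F_l|\leq4^l$. The finite sums $\sum\epsilon_j4^j$ with $\epsilon_j\in\{-1,0,1\}$ are all distinct. Therefore the products $\prod_{j\in U}c_j$, indexed by finite sets $U$, are orthogonal over a common period and have mean square $2^{-|U|}$. For a non-empty interval $I$ of non-negative integers we use the imaginary Riesz product of Salem and Zygmund \cite{SZ},
\[
\Pi_I=\prod_{j\in I}\big(1+\ii|I|^{-1/2}c_j\big),\qquad g_I=-\ii(\Pi_I-1).
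\]
The product $\Pi_I$ and all its subproducts are bounded by $\sqrt e$. The function $g_I$ has mean zero. The mean of $g_Ic_j$ is $\frac12|I|^{-1/2}$ if $j\in I$, and is $0$ otherwise.

Let $\Omega=[0,2\pi]^n$. Fix a ball $B_0$ containing the $C_0$-neighborhood of $\Omega$, and a ball $B_1$ disjoint from $B_0$. Let $f_J$ equal $F_J$ on $B_0$, a polynomial of degree at most $d$ on $B_1$, and zero elsewhere. The polynomial is chosen so that the moments of $f_J$ vanish up to order $d$. Then $\|f_J\|_2\lesssim\|F_J\|_{L^2(B_0)}\lesssim\sqrt J$, so
\begin{equation}\label{test}
\|f_J\|_{H^p}\lesssim\sqrt J.
\end{equation}
The kernels of the finite families below vanish for $|x-y|>C_0$. Hence $S_\Lambda f_J=S_\Lambda F_J$ on $\Omega$.

\begin{proof}[Proof of part (b)]
Put $\beta_i=4^{in}\Phi(C_04^i)$ for $i\geq1$. Then $\sum\beta_i<\infty$, while $W_M=\sum_{i=1}^M\beta_i\sqrt i\to\infty$ because \eqref{log} fails. Let $J=2M$. For $M\leq l<2M$ define
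\[
\Lambda_{2l}f=\sum_{i=1}^M\beta_i\,\epsilon_{l,i}\,(T_lf-T_{l-i}f),\qquad\epsilon_{l,i}=\operatorname{sgn}(T_lF_J-T_{l-i}F_J),
\]
and let all other $\Lambda_k$ be zero. Clearly $\Lambda_k1=0$. The kernel of $\beta_iT_{l-i}$ is supported where $4^i\leq4^l|x-y|\leq C_04^i$, and there it is at most $C\Phi_{2l}(x-y)$. These sets have bounded overlap in $i$. The kernel of $T_l$ is also at most $C\Phi_{2l}(x-y)$. Thus \eqref{size} holds uniformly in $M$.

We have $S_\Lambda a\lesssim(\sum_{k\in\Z}|\zeta_k*a|^2)^{1/2}$, and the family on the right is invariant under translations and dyadic dilations. Let $a$ be a $p$-atom on $B(0,1)$ and $|x|\geq2$. Then $\zeta_k*a(x)=0$ unless $2^k|x|\leq2C_0$, and $|\zeta_k*a|\lesssim2^{k(n+d+1)}$ by Taylor's formula. So the right side is $O(|x|^{-n-d-1})$. Since $d+1>\sigma$, we obtain $\cH_p\lesssim1$.

For $0\leq l\leq J$ we have $T_lF_J=T_lF_l=F_l+O(1)$. Hence
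\[
T_lF_J-T_{l-i}F_J=\sum_{l-i\leq j<l}c_j+O(1).
\]
The sum on the right has $L^2(\Omega)$ norm at most $C\sqrt i$. Pairing it with $g_I$, where $I=\{l-i,\dots,l-1\}$, shows that its $L^1(\Omega)$ norm is at least $c\sqrt i$. By the choice of signs, for large $M$,
\[
W_M\lesssim\|\Lambda_{2l}F_J\|_{L^1(\Omega)}\lesssim\|\Lambda_{2l}F_J\|_{L^2(\Omega)}\lesssim W_M.
\]
By Minkowski's inequality, the $L^1(\Omega)$ and $L^2(\Omega)$ norms of $S_\Lambda F_J$ are then both comparable to $\sqrt M\,W_M$. The Paley-Zygmund inequality gives $S_\Lambda F_J\gtrsim\sqrt M\,W_M$ on a subset of $\Omega$ whose measure is bounded below. By \eqref{test}, $\|S_\Lambda\|_{H^p\to L^{p,\infty}}\gtrsim W_M\to\infty$.
\end{proof}

For part (c) we superpose Riesz products with coefficients supplied by the next lemma. A dyadic interval of integers is a set of the form $\{u2^v,\dots,(u+1)2^v-1\}$ with $u,v\geq0$.

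\begin{lemma}\label{l:packing}
For every integer $D\geq1$ there are an integer $J$, a family $\cI$ of dyadic subintervals of $\{0,\dots,J-1\}$ of length at least $2^D$, and numbers $0<\gamma_I\leq1$ for $I\in\cI$, such that
\begin{align}
\sum_{I\in\cI:\,j\in I}\gamma_I^2&\leq3\quad\text{for all }j,\label{pack1}\\
\sum_{I\in\cI:\,\min I=l}\gamma_I&\leq4\quad\text{for all }l,\label{pack2}\\
\sum_l\Big(\sum_{I\in\cI:\,\min I=l}\gamma_I|I|^{1/2}\Big)^2&\geq DJ.\label{pack3}
\end{align}
\end{lemma}

\begin{proof}
Let $K=2^D$ and $J=2^{D(K+1)}$. We build $\cI$ in stages $t=0,\dots,K-1$. Let $w=\sum\gamma_I^2\one_I$, where the sum is over the intervals added so far. At the start of stage $t$, the function $w$ is constant on each dyadic interval $U\subset\{0,\dots,J-1\}$ of length $2^{-tD}J$. Select those $U$ on which $w<1$. For each selected $U$ and $0\leq v<D$, add to $\cI$ the leftmost subinterval $U^v$ of length $2^{-v}|U|$, with
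\[
\gamma_{U^v}^2=2^{v+1-D}.
\]
After this, $w$ is constant on the dyadic intervals of length $2^{-(t+1)D}J$, so the construction can continue. No interval is added twice, since its length determines $t$ and $v$.

A stage increases $w$ only where $w<1$, and by less than $2$. This gives \eqref{pack1}. Once $U$ has been selected, $w(\min U)\geq\gamma_{U^{D-1}}^2=1$. So distinct selected intervals have distinct left endpoints, and \eqref{pack2} follows by summing a geometric series.

Each stage adds at least $2^{1-D}$ to $w$ wherever $w<1$. At the end, therefore, $w\geq1$ on $\{0,\dots,J-1\}$. Since $\gamma_{U^v}^2|U^v|=2^{1-D}|U|$ for every $v$,
\[
J\leq\sum_jw(j)=D\sum_{U\text{ selected}}2^{1-D}|U|.
\]
The left side of \eqref{pack3} equals $D^2\sum_U2^{1-D}|U|$, which is at least $DJ$.
\end{proof}

\begin{proof}[Proof of part (c)]
With $J$, $\cI$ and $\gamma_I$ from Lemma \ref{l:packing}, define
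\[
\Lambda_{2l}f=\sum_{I\in\cI:\,\min I=l}\gamma_I\,T_l(g_If),\qquad0\leq l<J,
\]
and let all other $\Lambda_k$ be zero. By \eqref{pack2}, the required kernel estimates hold uniformly in $D$. If $\min I=l$, then $g_I$ has mean zero and frequencies in $4^l\Z^n$. Thus $T_lg_I=0$, and $\Lambda_k1=0$.

We first bound the operator norm from below. If $\min I=l$, then
\[
T_l(g_IF_J)(x)=T_l\big(g_I(F_J-F_l)\big)(x)+T_l\big(g_I(F_l-F_l(x))\big)(x)=\tfrac12|I|^{1/2}+O(1).
\]
Since $|I|\geq2^D$, the real part is at least $\frac14|I|^{1/2}$ for large $D$. By \eqref{pack3}, $S_\Lambda F_J\geq\frac14\sqrt{DJ}$ on $\Omega$. Hence \eqref{test} gives
\[
\|S_\Lambda\|_{H^1\to L^{1,\infty}}\gtrsim\sqrt D.
\]

It remains to show that $\cH_1\lesssim1$ uniformly in $D$. Let $a$ be a $1$-atom on $B=B(y_0,r)$, and let $j_0$ be the integer with $4^{-j_0}\leq r<4^{1-j_0}$. The function $T_l(g_Ia)$ vanishes outside $2B$ unless $4^lr\leq C_0$. Comparing $\zeta_{2l}(x-y)$ with $\zeta_{2l}(x-y_0)$ and using $\int a=0$, we find
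\[
\|T_l(g_Ia)\|_1\lesssim\Big|\int\Pi_Ia\Big|+4^lr.
\]
We multiply by $\gamma_I$ and sum over the $I$ for which $l=\min I$ satisfies $4^lr\leq C_0$. By \eqref{pack2}, the terms $4^lr$ contribute $O(1)$. So do the boundedly many such $l$ with $l\geq j_0$. Therefore
\begin{equation}\label{far}
\int_{\R^n\setminus2B}S_\Lambda a\lesssim1+\sum_{I\in\cI:\,\min I<j_0}\gamma_I\Big|\int\Pi_Ia\Big|.
\end{equation}

For $I$ in this sum write $\Pi_I=\Pi_I^-\Pi_I^+$, where $\Pi_I^-$ contains the factors with $j<j_0$ and $\Pi_I^+$ those with $j\geq j_0$. Put $h_I=\Pi_I^+-1$. Replacing $\Pi_I^-$ by its value at $y_0$ and estimating its gradient, we get
\[
\Big|\int\Pi_Ia\Big|\lesssim\Big|\int h_Ia\Big|+|I|^{-1/2}\sum_{j\in I,\ j<j_0}4^{j-j_0}.
\]
The last terms have a bounded sum over all dyadic $I$, because $\sum_{I\ni j}|I|^{-1/2}\lesssim1$ for each $j$. Since $\min I<j_0$, we have $h_I=0$ unless $j_0\in I$.

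The dyadic intervals containing $j_0$ form a chain. Let $Q\supset B$ be a cube of side $4\pi\cdot4^{-j_0}$, which is a period of every $h_I$. For $j_0\in I\subset I'$, the orthogonality of the products of the $c_j$ gives
\[
0\leq\frac1{|Q|}\int_Qh_I\overline{h_{I'}}=\Big(1+\frac1{2\sqrt{|I||I'|}}\Big)^{\#\{j\in I:\,j\geq j_0\}}-1\leq\Big(\frac{|I|}{|I'|}\Big)^{1/2}.
\]
By Schur's test this Gram matrix has bounded norm on $\ell^2$. Consequently
\[
\sum_{I\ni j_0}\Big|\int h_Ia\Big|^2\lesssim|Q|\,\|a\|_2^2\lesssim1.
\]
The Cauchy-Schwarz inequality and \eqref{pack1} now give $\sum_{I\in\cI:\,j_0\in I}\gamma_I|\int h_Ia|\lesssim1$. So the right side of \eqref{far} is bounded independently of $D$ and $a$, and the proof is complete.
\end{proof}

\end{document}
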